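# Truth-Table Degrees with Any Odd Number of Positive Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jockusch proved that every noncomputable truth-table degree contains at least three positive degrees. Stephan proved that their number is odd whenever it is finite, and realised some values, such as 3 and 19. We determine all finite possibilities by showing that every odd number occurs. More precisely, for every finite distributive lattice we construct a truth-table degree whose positive degrees form two incomparable copies of the lattice beneath a greatest element. This truth-table degree is an entire minimal Turing degree. The proof rests on an effective Ramsey theorem for $\Pi^0_1$ transitive relations on lattice-labelled linear orders.

## 1. Introduction

A *truth-table reduction* decides membership in one set by applying a Boolean formula to finitely many answers about another, the formula and the questions being computed in advance. It is *positive* when its formulas contain no negation, as is the case for many-one, conjunctive and disjunctive reductions. Every truth-table degree thus splits into positive degrees, and one may ask how many there are.

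The basic example is due to Jockusch [10]. Given a noncomputable set $A$, let $B$ be the set of binary strings lying lexicographically to the left of $A$. Then $B$, its complement $\overline B$ and the join $B\oplus\overline B$ all have the truth-table degree of $A$, yet they lie in three different positive degrees.

Stephan [18] showed that a truth-table degree may consist of exactly three positive degrees, that certain larger numbers such as 19 also occur, and that no even number does. This leaves the problem of which odd numbers occur. As far as we know, it was open already for the number five.

We prove that all odd numbers occur. The three sets in Jockusch's example correspond to three orders on Cantor space: the lexicographic order, its converse, and equality. To obtain more degrees, we equip the space with a lattice of suborders of the lexicographic order. The difficulty is to ensure that no further orders appear. This is a problem in Ramsey theory, but the finite Ramsey theorems do not solve it directly. The orders to be controlled are only $\Pi^0_1$, whereas the homogeneous sets must be found computably. We overcome this by exploiting transitivity.

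After fixing terminology in Section 2, we characterise in Section 3 when one functional has a positive representation in terms of another. Section 4 introduces the labelled orders and the forcing conditions. Section 5 proves the effective Ramsey theorem, and Section 6 derives from it the main results, Theorem 6.3 and Corollary 6.4. Section 7 discusses earlier work and Section 8 lists remaining questions.

## 2. Computability-Theoretic Preliminaries

Finite objects are tacitly coded by natural numbers. A computable sequence $(\varphi_n)$ of Boolean formulas in variables $p_0,p_1,\dots$ determines a *truth-table operator*
$$\Gamma(C)=\{n\mid C\models\varphi_n\},$$
where $C\subseteq\mathbb N$ makes $p_k$ true when $k\in C$. The operator is *positive* if the formulas are built from the variables using only $\wedge,\vee,\top,\bot$. We write $B\le_{tt}C$ if $B=\Gamma(C)$ for a truth-table operator $\Gamma$, and $B\le_p C$ if $\Gamma$ can be chosen positive. The computable sets form a single positive degree. See [13] for background.

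**Proposition 2.1** (Jockusch [10], Stephan [18]). *If a noncomputable truth-table degree contains finitely many positive degrees, then their number is odd and at least three.*

The reason for oddness is that complementation acts on these positive degrees as an involution. Its only fixed point is the greatest one, the degree of $B\oplus\overline B$.

We work in a space $\Omega=\prod_n M_n$, where $(M_n)$ is a computable sequence of nonempty finite sets, to be chosen in Section 4. A *string* is a finite initial segment $X{\upharpoonright}n$ of a point $X\in\Omega$, and $[\sigma]$ is the set of points extending the string $\sigma$. In statements about reducibility, a point is identified with the set of its initial segments.

A *functional* is a total computable map $\Phi:\Omega\to\mathcal P(\mathbb N)$. By compactness, from $n$ we can compute $\{X\mid n\in\Phi(X)\}$ as a finite union of cylinders. In particular, $\Phi(X)\le_{tt}X$.

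A *decidable class* is a nonempty closed set $P\subseteq\Omega$ such that $\{\sigma\mid[\sigma]\cap P\ne\emptyset\}$ is computable. It carries the subspace topology. A subset of $P^k$ is $\Sigma^0_1$ if it is the trace on $P^k$ of a computably enumerable union of boxes $[\sigma_1]\times\dots\times[\sigma_k]$. Such sets are uniformly closed under finite intersections and computably enumerable unions. Because $P$ is decidable, they are also uniformly closed under existential quantification over $P$.

## 3. Positive Representations of Functionals

Let $\Phi$ and $\Psi$ be functionals. A *positive representation* of $\Psi$ in terms of $\Phi$ on a class $P$ is a positive operator $\Gamma$ with $\Gamma(\Phi(X))=\Psi(X)$ for all $X\in P$. Whether one exists depends only on the associated preorders, defined by
$$X\preceq_\Phi Y\iff\Phi(X)\subseteq\Phi(Y).$$
Note that the complement of $\preceq_\Phi$ is $\Sigma^0_1$.

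**Proposition 3.1.** *On a decidable class $P$, the functional $\Psi$ has a positive representation in terms of $\Phi$ if, and only if, $X\preceq_\Phi Y$ implies $X\preceq_\Psi Y$ for all $X,Y\in P$.*

*Proof.* Necessity holds because positive operators are monotone.

For sufficiency, fix $n$ and let $D=\{X\in P\mid n\in\Psi(X)\}$, which is clopen in $P$. If $X\in D$ and $Y\in P\setminus D$, then $X\not\preceq_\Psi Y$, so some $k$ belongs to $\Phi(X)\setminus\Phi(Y)$. By compactness of $D\times(P\setminus D)$, there is a bound $s$ such that we can always take $k<s$. The positive formula
$$\varphi_n=\bigvee_{X\in D}\ \bigwedge_{k\in\Phi(X),\,k<s}p_k$$
has finitely many distinct disjuncts, and for $Y\in P$ we have $\Phi(Y)\models\varphi_n$ exactly when $Y\in D$.

We can decide whether a given formula has this last property, by checking whether a finite union of cylinders meets $P$. Hence a suitable $\varphi_n$ can be found by search, uniformly in $n$. ∎

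## 4. Labelled Chains, Conditions, and Supplies

From now on, $L$ is a nonempty finite distributive lattice with least element $0$ and greatest element $1$. We allow $0=1$.

### 4.1. Labelled Chains

A partial order with a linear extension can be described by giving each pair $x<y$ the label $0$ if $x$ and $y$ are comparable, and the label $1$ otherwise. Transitivity then becomes a triangle inequality, which makes sense in any lattice.

**Definition 4.1.** An *$L$-chain* is a linearly ordered set with a label $d(x,y)\in L$ for each pair $x<y$, such that
$$d(x,z)\le d(x,y)\vee d(y,z)\qquad\text{whenever }x<y<z.$$
A *$t$-pair* is a pair $x<y$ with $d(x,y)=t$. An *embedding* is an injection that preserves the order and the labels. Subsets carry the induced structure.

We shall often use that the inequality is automatic when $d(x,z)=0$, or when one of $d(x,y)$ and $d(y,z)$ is $1$.

Each $a\in L$ determines a partial order on every $L$-chain:
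$$x\sqsubseteq_a y\iff x=y,\ \text{ or }\ x<y\text{ and }d(x,y)\le a.$$
The *canonical orders* are equality, the orders $\sqsubseteq_a$, and their converses $\sqsupseteq_a$.

**Proposition 4.2.** *Let $B$ and $C$ be finite $L$-chains that agree on $B\cap C$. For every linear order on $B\cup C$ extending their orders, the labels can be extended to make $B\cup C$ an $L$-chain.*

*Proof.* A *path* is an increasing sequence in which any two consecutive points lie both in $B$ or both in $C$. Its *weight* is the join of the labels of its steps. For $x<y$, let $d(x,y)$ be the meet of the weights of all paths from $x$ to $y$, the empty meet being $1$. Concatenation of paths and distributivity give the triangle inequality.

Suppose $x,y\in B$. The single step from $x$ to $y$ is a path. In any other path from $x$ to $y$, a point outside $B$ has both its neighbours in $C$, so it can be deleted without increasing the weight. After these deletions we have a path in $B$, whose weight is at least the original label of $(x,y)$. Thus the labels of $B$ are preserved, and likewise those of $C$. ∎

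A linear order as in the proposition always exists, so finite $L$-chains can be amalgamated.

Fix a computable list $M_0,M_1,\dots$ of nonempty finite $L$-chains in which every isomorphism type appears infinitely often, and let $\Omega=\prod_n M_n$. If $X$ and $Y$ first differ at $n$, give them the order and the label of $X(n)$ and $Y(n)$.

This makes $\Omega$ an $L$-chain. Indeed, given $X<Y<Z$, look at the first position where they do not all agree. Either the three entries are distinct, and we use the inequality in $M_n$, or $d(X,Z)$ equals one of $d(X,Y)$ and $d(Y,Z)$. The strings of any fixed length form an $L$-chain in the same way.

For each canonical order $\sqsubseteq$, define the *canonical functional*
$$\Phi_\sqsubseteq(X)=\{\sigma\mid\sigma\sqsubseteq X{\upharpoonright}|\sigma|\}.$$
We have $X\sqsubseteq Y$ exactly when $X{\upharpoonright}n\sqsubseteq Y{\upharpoonright}n$ for all $n$. It follows that the preorder associated with $\Phi_\sqsubseteq$ is $\sqsubseteq$ itself. Note also that $\Phi_=(X)=X$.

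### 4.2. Conditions and Supplies

**Definition 4.3.** A *condition* is a decidable class $P\subseteq\Omega$ in which every nonempty open subset contains a copy of every finite $L$-chain.

The space $\Omega$ is a condition. If $P$ is a condition, then so is every nonempty $P\cap[\sigma]$. Further conditions will be assembled from finite pieces, drawn from families of the following kind.

**Definition 4.4.** A *supply* in a condition $P$ is a family $\mathcal S$ of finite subsets of $P$ such that:

- **(S1)** $\mathcal S$ is closed under subsets.
- **(S2)** The set of $k$-tuples of distinct points that form a member of $\mathcal S$ is $\Sigma^0_1$, uniformly in $k$.
- **(S3)** $\mathcal S$ is *rich* in some nonempty open $U\subseteq P$. This means that every nonempty open $V\subseteq U$ contains, for each finite $L$-chain $K$, a copy of $K$ belonging to $\mathcal S$.

For example, all finite subsets of $P$ form a supply that is rich in $P$.

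**Proposition 4.5.** *For every supply $\mathcal S$ in $P$ there is a condition $Q\subseteq P$ such that $\{X,Y\}\in\mathcal S$ for all distinct $X,Y\in Q$, and every point of $Q$ lies in arbitrarily large members of $\mathcal S$.*

*Proof.* Let $\mathcal S$ be rich in $U$. We compute finite sets $T_n$ of pairwise incomparable strings, starting with $T_0=\{\rho\}$, where $\emptyset\ne P\cap[\rho]\subseteq U$.

For each $\sigma\in T_n$, search for proper extensions $\sigma_x$ of $\sigma$, indexed by $x\in M_n$ and all of the same length, such that:

- $x\mapsto\sigma_x$ is an embedding;
- each $[\sigma_x]$ meets $P$;
- $\prod_x[\sigma_x]$ is contained in one of the boxes enumerated in (S2).

The search succeeds by (S3). Let $T_{n+1}$ consist of all the strings so found, and put
$$Q=\bigcap_n\bigcup_{\sigma\in T_n}[\sigma].$$

Then $Q$ is a nonempty closed subset of $P$. It is decidable, because $[\tau]$ meets $Q$ exactly when $\tau$ has an extension in $T_{|\tau|}$. For $\sigma\in T_m$, the set $Q\cap[\sigma]$ contains a copy of $M_n$ for every $n\ge m$. Hence $Q$ is a condition.

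Distinct points $X,Y\in Q$ extend distinct strings $\sigma_x,\sigma_y$ for some common $\sigma\in T_n$. Choosing points of $P$ in the remaining cylinders $[\sigma_z]$ gives a member of $\mathcal S$, so $\{X,Y\}\in\mathcal S$ by (S1). In the same way, each point of $Q$ lies in a member of $\mathcal S$ of size $|M_n|$, for every $n$. ∎

## 5. An Effective Ramsey Theorem

Fix a condition $P$, a label $t\in L$, and a transitive relation $R$ on $P$ whose complement is $\Sigma^0_1$. A $t$-pair of $P$ is *bad* if it does not belong to $R$.

If some supply has no bad pairs, Proposition 4.5 gives a condition with no bad pairs. We aim to show that otherwise there is a supply in which all $t$-pairs are bad.

### 5.1. Unavoidable Patterns

**Definition 5.1.** A *pattern* $(H,E)$ is a finite $L$-chain $H$ with a set $E$ of $t$-pairs, which are said to be *marked*. A pattern $(G,F)$ *contains* $(H,E)$ if some embedding $H\to G$ maps $E$ into $F$.

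A pattern $(H,E)$ *occurs* in a supply if some embedding of $H$ onto a member of the supply takes all marked pairs to bad pairs. It is *unavoidable* if it occurs in every supply in $P$.

Patterns without marks are unavoidable. Suppose $\mathcal S$ is rich in $U$ and $\emptyset\ne P\cap[\sigma]\subseteq U$. Then the members of $\mathcal S$ contained in $[\sigma]$ again form a supply. An unavoidable pattern therefore occurs in $\mathcal S$ inside every nonempty open subset of $U$.

We cannot choose where in a supply an unavoidable pattern occurs. To build larger patterns, we prepare a supply in which any occurrence serves our purpose.

**Proposition 5.2.** *Let $(H,E)$ be a pattern and $(H',E')$ an unavoidable pattern. Suppose that for every finite $L$-chain $K$ there is an unavoidable pattern $(G,F)$ with $K\subseteq G$ such that*
$$(G,\,F\cup e(E'))\text{ contains }(H,E)\text{ for every embedding }e:H'\to K.\tag{1}$$
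*Then $(H,E)$ is unavoidable.*

*Proof.* Let $\mathcal S$ be a supply, rich in $U$. Let $\mathcal S'$ consist of those finite $K\subseteq P$ for which there exist $G\in\mathcal S$ with $K\subseteq G$, and a set $F$ of bad pairs of $G$, satisfying (1).

The family $\mathcal S'$ is closed under subsets. It satisfies (S2): badness and membership in $\mathcal S$ are $\Sigma^0_1$, the order and labels of distinct points can be read from their initial segments, and the points of $G$ are quantified existentially. It is rich in $U$, because each pattern $(G,F)$ in the hypothesis occurs in $\mathcal S$ inside every nonempty open subset of $U$.

Thus $\mathcal S'$ is a supply, and $(H',E')$ occurs in it by an embedding $e$ onto some $K\in\mathcal S'$. Let $G$ and $F$ witness that $K\in\mathcal S'$. All pairs in $F\cup e(E')$ are bad, so $(H,E)$ occurs in $\mathcal S$ by (1) and (S1). ∎

**Corollary 5.3.** *If $(H',E')$ is unavoidable and $H\supseteq H'$ is a finite $L$-chain, then $(H,E')$ is unavoidable.*

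*Proof.* Given $K$, use Proposition 4.2 repeatedly to attach a copy of $H$ along each embedding $H'\to K$. Apply Proposition 5.2 with the resulting chain $G$ and $F=\emptyset$. ∎

### 5.2. Crowns

For $n\ge1$, the *crown* $C_n$ is the pattern with points
$$u_1<\dots<u_n<w_n<\dots<w_1,$$
whose *lower half* consists of the $u_i$ and whose *upper half* consists of the $w_i$. Pairs within one half have label $1$. Between the halves, $d(u_i,w_i)=t$ and $d(u_i,w_j)=0$ for $i\ne j$. The marked pairs are the $(u_i,w_i)$.

Every increasing triple has two consecutive points in the same half, so this is an $L$-chain. The crown $C_1$ is a single marked pair.

**Proposition 5.4.** *If $C_1$ is unavoidable, then so is every $C_n$.*

*Proof.* Suppose that $C_n$ is unavoidable. We first show that nested copies of it are unavoidable.

For a pattern $H$, form $C_n[H]$ by placing $H$ between the halves of $C_n$ and keeping all marks. Give label $0$ to the pairs from the lower half to $H$, and label $1$ to the pairs from $H$ to the upper half. To check the triangle inequality, consider $x<y<z$ meeting both $C_n$ and $H$. If $z$ is in the upper half, then $d(y,z)=1$. Otherwise $z\in H$ and $x$ is in the lower half, so $d(x,z)=0$.

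For unmarked $K$, the pattern $C_n[K]$ is unavoidable by Corollary 5.3. Using it as $(G,F)$ in Proposition 5.2, we see that $C_n[H]$ is unavoidable whenever $H$ is. Hence the pattern
$$N_m=C_n[C_n[\cdots C_n\cdots]],$$
consisting of $m$ nested crowns, is unavoidable. Call these crowns $D_1,\dots,D_m$, with $D_1$ outermost.

Now let $K=\{v_1<\dots<v_m\}$ be a finite $L$-chain. Form $G$ by placing $K$ in the centre of $N_m$. For $u$ in the lower half of $D_j$ and $w$ in the upper half of $D_j$, put
$$d(u,v_k)=\begin{cases}0&\text{if }j<k,\\1&\text{if }j\ge k,\end{cases}\qquad d(v_k,w)=\begin{cases}0&\text{if }k\le j,\\1&\text{if }k>j.\end{cases}$$
There are five kinds of new triples, where $u,u'$ denote lower points and $w,w'$ upper points.

- For $u<u'<v_k$ with $u\in D_i$ and $u'\in D_j$, we have $i\le j$. If $j\ge k$ then $d(u',v_k)=1$, and otherwise $d(u,v_k)=0$.
- For $u<v_k<v_l$ with $u\in D_j$, if $j\ge k$ then $d(u,v_k)=1$, and otherwise $d(u,v_l)=0$.
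- For $u<v_k<w$ with $u\in D_i$ and $w\in D_j$, if $i<k\le j$ then $d(u,w)=0$. Otherwise $d(u,v_k)=1$ or $d(v_k,w)=1$.
- For $v_k<v_l<w$ with $w\in D_j$, if $l>j$ then $d(v_l,w)=1$, and otherwise $d(v_k,w)=0$.
- For $v_k<w<w'$, we have $d(w,w')=1$.

So $G$ is an $L$-chain. With the marks of $N_m$, it is unavoidable by Corollary 5.3.

Let $(v_k,v_l)$ be any $t$-pair of $K$. For $u$ in the lower half and $w$ in the upper half of $D_k$, we have
$$d(u,v_k)=1,\qquad d(u,v_l)=0,\qquad d(v_k,w)=0,\qquad d(v_l,w)=1.$$
Thus marking $(v_k,v_l)$ turns $D_k\cup\{v_k,v_l\}$ into a copy of $C_{n+1}$. Proposition 5.2, with $(H',E')=C_1$, shows that $C_{n+1}$ is unavoidable. ∎

### 5.3. One-Point Extensions

The marked pairs of a crown are disjoint. We now use transitivity to obtain many bad pairs with a common endpoint. The tool is the following case of the Graham–Rothschild theorem. A *variable word* over an alphabet $\Delta$ is a word over $\Delta\cup\{\lambda\}$ in which $\lambda$ occurs.

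**Theorem 5.5** (Graham and Rothschild [8]). *For every finite alphabet $\Delta$ and every $r$ there is an $n$ with the following property. For each two-colouring of the variable words of length $n$, there is a word $W(\lambda_0,\dots,\lambda_r)$ of length $n$ over $\Delta\cup\{\lambda_0,\dots,\lambda_r\}$ such that:*

1. *all the $\lambda_k$ occur, and their first positions satisfy $i_0<\dots<i_r$;*
2. *all variable words $W(z_0,\dots,z_r)$, with $z_k\in\Delta\cup\{\lambda\}$ and at least one $z_k=\lambda$, have the same colour.*

A *left extension* of a finite $L$-chain $K$ is a map $\alpha:K\to L$ with $\alpha(y)\le\alpha(x)\vee d(x,y)$ for $x<y$. A *right extension* is a map $\beta:K\to L$ with $\beta(x)\le d(x,y)\vee\beta(y)$ for $x<y$. They describe the ways of adding a new least or greatest point, respectively. By Proposition 4.2, a left or right extension of a subset of $K$ extends to one of $K$.

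Given a supply $\mathcal S$, let $\mathcal S^-$ consist of the finite sets $K\subseteq P$ such that, for every left extension $\alpha$ of $K$, there is a point $Y$ below all points of $K$ satisfying:

- $K\cup\{Y\}\in\mathcal S$;
- $d(Y,X)=\alpha(X)$ for all $X\in K$;
- $(Y,X)$ is bad whenever $\alpha(X)=t$.

Define $\mathcal S^+$ symmetrically, using right extensions and pairs $(X,Y)$ with $Y$ above $K$. Both families satisfy (S1), since extensions of subsets extend to $K$. They satisfy (S2), since $K$ has only finitely many extensions, and these can be listed from its labels.

**Proposition 5.6.** *If all crowns are unavoidable, then for every supply $\mathcal S$ at least one of $\mathcal S^-$ and $\mathcal S^+$ is a supply.*

*Proof.* Let $\mathcal S$ be rich in $U$. It suffices to show that $\mathcal S^-\cup\mathcal S^+$ is rich in $U$. Indeed, suppose this holds and $\mathcal S^-$ is not rich in $U$. Then there are a nonempty open $U'\subseteq U$ and a finite $L$-chain $K'$ such that no copy of $K'$ inside $U'$ belongs to $\mathcal S^-$. Any $K$ embeds together with $K'$ into a finite $L$-chain, and the copies of that chain inside $U'$ cannot belong to $\mathcal S^-$. By (S1), the family $\mathcal S^+$ is rich in $U'$.

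So fix a finite $L$-chain $K$ and a nonempty open $V\subseteq U$. We seek a copy of $K$ inside $V$ that belongs to $\mathcal S^-\cup\mathcal S^+$.

*The alphabet.* Let $\Delta$ be the disjoint union of $K$ and $\{(a,b)\in L^2\mid t\le a\vee b\}$, with any linear order extending that of $K$. For a letter $s=(a,b)$ put $s^-=a$ and $s^+=b$. For $s\in K$ put $s^-=s^+=1$. Define $\delta:\Delta^2\to L$ as follows:

- for $x,y\in K$, let $\delta(x,x)=0$, and let $\delta(x,y)=d(x,y)$ if $x<y$;
- let $\delta((a,b),(a',b'))$ be the least $c$ with $a'\le a\vee c$ and $b\le c\vee b'$, which exists by distributivity;
- in all other cases let $\delta$ have value $1$.

For all letters $p,q,s$ we then have $\delta(s,s)=0$ and
$$\delta(p,s)\le\delta(p,q)\vee\delta(q,s).\tag{2}$$
If all three letters are pairs, (2) follows from the minimality of $\delta(p,s)$. If $p\le q\le s$ lie in $K$, it follows from the triangle inequality in $K$. In the remaining cases the right-hand side is $1$. Directly from the definitions, we also have
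$$q^-\le p^-\vee\delta(p,q),\qquad p^+\le\delta(p,q)\vee q^+,\qquad t\le p^-\vee p^+.\tag{3}$$

*The pattern.* Let $r=|L|^{|K|}$, and take $n$ from Theorem 5.5. Order $\Delta^n$ lexicographically, and for $\xi<\eta$ put
$$d(\xi,\eta)=\bigvee_{i=1}^n\delta(\xi_i,\eta_i).$$
By (2), this is an $L$-chain. Form $G$ by placing it between the halves of $C_n$, with
$$d(u_i,\xi)=\xi_i^-,\qquad d(\xi,w_i)=\xi_i^+.$$
The triangle inequalities for $u_i<\xi<\eta$, for $\xi<\eta<w_i$ and for $u_i<\xi<w_i$ follow from (3). Those for the other new triples are automatic.

With the marks of $C_n$, the pattern $G$ is unavoidable by Corollary 5.3. We may therefore assume that $G\in\mathcal S$, that $G\subseteq V$, and that every $(u_i,w_i)$ is bad.

*The colouring.* If $\xi_i=(t,t)$, then $(u_i,\xi)$ and $(\xi,w_i)$ are $t$-pairs. Since $R$ is transitive and $(u_i,w_i)\notin R$, at least one of them is bad.

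Given a variable word, let $i$ be the first position of $\lambda$, and obtain $\xi$ by substituting $(t,t)$ for $\lambda$. Colour the word *left* if $(u_i,\xi)$ is bad, and *right* otherwise. Take $W$ and $i_0<\dots<i_r$ from Theorem 5.5.

Suppose that the common colour is *left*. Then for all $z_0,\dots,z_r\in\Delta$,
$$z_k=(t,t)\quad\Longrightarrow\quad(u_{i_k},W(z_0,\dots,z_r))\text{ is bad},\tag{4}$$
as we see by replacing $z_k$ with $\lambda$. List the left extensions of $K$ as $\alpha_1,\dots,\alpha_r$, with repetitions if needed, and for $x\in K$ put
$$e(x)=W\bigl(x,(\alpha_1(x),t),\dots,(\alpha_r(x),t)\bigr).$$
For $x<y$, the words $e(x)$ and $e(y)$ first differ at $i_0$, so $e(x)<e(y)$. Moreover $\delta(x,y)=d(x,y)$, while
$$\delta\bigl((\alpha_k(x),t),(\alpha_k(y),t)\bigr)\le d(x,y)$$
because $\alpha_k$ is a left extension. Hence $d(e(x),e(y))=d(x,y)$, and $e$ is an embedding.

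Finally, $d(u_{i_k},e(x))=\alpha_k(x)$, and by (4) this pair is bad whenever $\alpha_k(x)=t$. Every subset of $G$ belongs to $\mathcal S$, so the points $u_{i_k}$ witness that $e(K)\in\mathcal S^-$.

If the common colour is *right*, then $(W(z_0,\dots,z_r),w_{i_k})$ is bad whenever $z_k=(t,t)$. The same argument, with the right extensions $\beta_k$, the letters $(t,\beta_k(x))$ and the points $w_{i_k}$, gives a copy of $K$ in $\mathcal S^+$. ∎

**Corollary 5.7.** *If $C_1$ is unavoidable, then every pattern is unavoidable.*

*Proof.* It suffices to consider a finite $L$-chain $H$ with all its $t$-pairs marked. We use induction on $|H|$, the case $|H|\le1$ being trivial.

Let $\mathcal S$ be a supply. By Propositions 5.4 and 5.6, one of $\mathcal S^-$ and $\mathcal S^+$ is a supply. In the first case, let $h$ be the least point of $H$. By the induction hypothesis, $H\setminus\{h\}$ with all $t$-pairs marked occurs in $\mathcal S^-$. The map $d(h,-)$ is a left extension of it, so the definition of $\mathcal S^-$ provides a point completing an occurrence of $H$ in $\mathcal S$. In the second case, use the greatest point of $H$. ∎

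### 5.4. Canonical Preorders

**Theorem 5.8.** *Let $P$ be a condition, $t\in L$, and $R$ a transitive relation on $P$ with $\Sigma^0_1$ complement. There is a condition $Q\subseteq P$ such that $R$ contains either all the $t$-pairs of $Q$ or none of them.*

*Proof.* If $C_1$ does not occur in some supply, apply Proposition 4.5 to that supply. The resulting condition has no bad pairs.

Otherwise, consider the family of finite subsets of $P$ all of whose $t$-pairs are bad. It satisfies (S1) and (S2), and by Corollary 5.7 it is rich in $P$. Proposition 4.5 gives a condition all of whose $t$-pairs are bad. ∎

**Corollary 5.9.** *For every functional $\Phi$ and condition $P$, there is a condition $Q\subseteq P$ on which either $\Phi$ is constant or $\preceq_\Phi$ coincides with a canonical order.*

*Proof.* Apply Theorem 5.8 successively for each $t\in L$, both to $\preceq_\Phi$ and to its converse. We obtain a condition $Q$ and sets $I,J\subseteq L$ such that, for $X<Y$ in $Q$,
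$$X\preceq_\Phi Y\iff d(X,Y)\in I,\qquad Y\preceq_\Phi X\iff d(X,Y)\in J.$$

Whenever $c\le a\vee b$, the condition $Q$ contains points $X<Y<Z$ with $d(X,Y)=a$, $d(Y,Z)=b$ and $d(X,Z)=c$. By transitivity, $a,b\in I$ implies $c\in I$. So $I$ is either empty or of the form $\{c\mid c\le a\}$, and the same holds for $J$. If at least one of them is empty, then $\preceq_\Phi$ is canonical on $Q$.

Otherwise $0\in I\cap J$. Given $c\in L$, choose $X<Y<Z$ in $Q$ with $d(X,Y)=d(X,Z)=0$ and $d(Y,Z)=c$. Then $\Phi(Y)=\Phi(X)=\Phi(Z)$, so $c\in I\cap J$. Hence $I=J=L$, and $\Phi$ is constant on $Q$. ∎

## 6. Positive Degrees Inside a Truth-Table Degree

We construct the desired point by meeting two kinds of requirements. The first ensures that there are no degrees beyond the intended ones.

**Proposition 6.1.** *Let $\Theta$ be an oracle machine with outputs in $\{0,1\}$. Every condition $P$ contains a condition $Q$ for which one of the following holds:*

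1. *$\Theta^X$ is not total for any $X\in Q$;*
2. *$\Theta^X$ is computable for all $X\in Q$;*
3. *for some canonical order $\sqsubseteq$, we have $\Theta^X\equiv_p\Phi_\sqsubseteq(X)$ for all $X\in Q$.*

*Proof.* Let $O_k=\{X\in P\mid\Theta^X(k)\text{ halts}\}$. If some $O_k$ is not dense in $P$, then a nonempty $P\cap[\sigma]$ disjoint from it satisfies (1).

Otherwise, consider the finite sets $K\subseteq P$ with $K\subseteq O_k$ for all $k<|K|$. They satisfy (S1) and (S2). They also satisfy (S3), since the points of any finite set can be moved slightly into a given dense open set without changing their order or labels. Proposition 4.5 gives a condition $P'\subseteq P$ contained in every $O_k$.

There is a computable retraction $\pi:\Omega\to P'$. It follows $X$ for as long as the current cylinder meets $P'$, and afterwards always chooses the least entry that preserves this property. Thus $\Phi(X)=\Theta^{\pi(X)}$ is a functional that agrees with $\Theta$ on $P'$.

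Apply Corollary 5.9 to obtain $Q\subseteq P'$. If $\Phi$ is constant on $Q$, then (2) holds, because a decidable class has a computable point. If $\preceq_\Phi$ is canonical on $Q$, then Proposition 3.1, applied in both directions, gives (3). ∎

The second kind keeps the intended degrees apart. Let $\mathcal F$ consist of the canonical functionals and the constant functional with value $\emptyset$.

**Proposition 6.2.** *Let $\Phi,\Psi\in\mathcal F$ be such that $\preceq_\Phi$ is not contained in $\preceq_\Psi$, and let $\Gamma$ be a positive operator. Every condition $P$ contains a condition $Q$ with $\Gamma(\Phi(X))\ne\Psi(X)$ for all $X\in Q$.*

*Proof.* For distinct points, both preorders depend only on the order and the label of the pair. Since $P$ contains pairs with every label, the inclusion fails on $P$. By Proposition 3.1, there is an $X\in P$ with $\Gamma(\Phi(X))\ne\Psi(X)$. This persists on a neighbourhood $Q=P\cap[\sigma]$ of $X$. ∎

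**Theorem 6.3.** *For every nonempty finite distributive lattice $D$ there is a noncomputable set $A$ such that:*

1. *every set Turing reducible to $A$ is either computable or truth-table equivalent to $A$;*
2. *the positive degrees inside the truth-table degree of $A$ consist of a greatest element and two disjoint copies of $D$ below it, with no element of one copy comparable to an element of the other.*

*Moreover, such sets occur in continuum many truth-table degrees.*

*Proof.* Let $L$ be the dual lattice of $D$. Propositions 6.1 and 6.2 describe countably many requirements. Choose a descending sequence of conditions meeting all of them. By compactness its intersection contains a point $A$.

By Proposition 3.1 on $\Omega$ and the requirements from Proposition 6.2, for $\Phi,\Psi\in\mathcal F$ we have
$$\Psi(A)\le_p\Phi(A)\iff{\preceq_\Phi}\subseteq{\preceq_\Psi}.\tag{5}$$
Taking $\Phi$ constant shows that no set $\Phi_\sqsubseteq(A)$ is computable. In particular, $A=\Phi_=(A)$ is not computable.

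Each $\Phi_\sqsubseteq(A)$ is truth-table reducible to $A$. Conversely, since $\sqsubseteq$ is antisymmetric, the preorder associated with the functional
$$X\mapsto\Phi_\sqsubseteq(X)\oplus\overline{\Phi_\sqsubseteq(X)}$$
is equality. Proposition 3.1 therefore gives
$$A\ \le_p\ \Phi_\sqsubseteq(A)\oplus\overline{\Phi_\sqsubseteq(A)}\ \le_{tt}\ \Phi_\sqsubseteq(A).$$
So all the sets $\Phi_\sqsubseteq(A)$ have the truth-table degree of $A$.

By the requirements from Proposition 6.1, every noncomputable set Turing reducible to $A$ is positively equivalent to one of these sets. This proves (1). Together with (5), it shows that the positive degrees inside the truth-table degree of $A$ are isomorphic to the canonical orders on $\Omega$ under reverse inclusion.

As $\Omega$ contains pairs with every label, ${\sqsubseteq_a}\subseteq{\sqsubseteq_b}$ holds exactly when $a\le b$, and likewise for the converses. Each $\sqsubseteq_a$ contains all $0$-pairs, so it properly contains equality and is incomparable with every $\sqsupseteq_b$. This proves (2).

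Finally, every condition contains two disjoint conditions. Meeting the requirements along a binary tree of conditions gives continuum many points $A$, and each degree contains only countably many of them. ∎

For example, let $L=\{0<1\}$. Then the truth-table degree of $A$ contains exactly five positive degrees, ordered as
$$\Phi_{\sqsubseteq_1}(A)\ <_p\ \Phi_{\sqsubseteq_0}(A)\ <_p\ A\ >_p\ \Phi_{\sqsupseteq_0}(A)\ >_p\ \Phi_{\sqsupseteq_1}(A).$$

**Corollary 6.4.** *A positive integer $n$ is the number of positive degrees inside some truth-table degree if, and only if, $n$ is odd. For each odd $n\ge3$ there are continuum many such truth-table degrees, each of which is an entire minimal Turing degree.*

*Proof.* The computable sets give $n=1$, and Proposition 2.1 excludes even numbers. For $n=2k+1\ge3$, apply Theorem 6.3 to a chain with $k$ elements. ∎

## 7. Related Work

The closest earlier work is Stephan's [18], which contains the parity restriction and the finite examples mentioned in Section 1. Partial orders already underlie those examples: 3 and 19 are the numbers of partial orders on two and on three points. We count instead the orders that remain definable on finite structures of unbounded size, which allows the number to increase in steps of two.

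Forcing with computable trees to obtain minimal and hyperimmune-free degrees goes back to Spector [17] and to Miller and Martin [11], and Proposition 6.1 follows their method. Proposition 3.1 is an effective form of a familiar compactness argument from Priestley duality [15].

The Ramsey property of finite partial orders with a linear extension is due to Nešetřil and Rödl [12] and to Paoli, Trotter and Walker [14]. Draganić and Mašulović [6] treat systems of nested partial orders. Representing orders by words in order to apply the Graham–Rothschild theorem is a known technique, used for instance by Fouché [7] and Hubička [9]. Our crowns are labelled versions of the standard examples of dimension theory, and $L$-chains are directed analogues of the lattice-valued ultrametric spaces studied by Braunfeld [1]. What Theorem 5.8 adds is a computable homogeneous object for a relation that is only $\Pi^0_1$.

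For computably enumerable many-one degrees inside a truth-table degree, Downey [5] obtained finite counts greater than one, and Cholak and Downey [2] realised finite distributive lattices. Recent work on other decompositions of strong degrees includes that of Richter, Stephan and Zhang [16] and of Cintioli [3, 4].

## 8. Conclusion and Future Work

We have shown that parity is the only restriction on the finite number of positive degrees inside a truth-table degree. The corresponding question about order types remains open. In particular, we do not know whether Theorem 6.3 holds for every finite lattice, as distributivity is used both in Proposition 4.2 and in Proposition 5.6.

One may also ask which numbers occur for truth-table degrees that contain a computably enumerable set. Stephan's example with three positive degrees is of this kind, whereas our construction makes infinitely many noneffective choices and gives no such control.
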